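\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp Tail Bounds for DLA in the Upper Half Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusion limited aggregation (DLA) in the upper half plane with absorbing boundary. Procaccia and Zhang proved that its radius is $o(t^{2+\epsilon})$ in continuous time and that its height is $o(n^{2/3+\epsilon})$ in discrete time. We determine the upper tail of the radius and of the height. The probability of reaching $r$ by time $t$ is $(\Theta(t/\sqrt r))^r$, uniformly in $t\le\sqrt{r/\log r}$. The probability of reaching $r$ with $n$ particles is $(\Theta(n/r^{3/2}))^r$, uniformly in $r\le n\le r^{3/2}/\sqrt{\log r}$. The upper bounds hold at all times, so the radius is almost surely $O(t^2)$ and $O(n^{2/3})$. We also show that the height is almost surely at least $cn^{2/5}$ for large $n$. The main tool is a process in which one arm is forced to grow while its side branches grow freely inside a narrow cone.
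\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the length of the arms of DLA grown from a point on an absorbing line. DLA was introduced by Witten and Sander \cite{WS}. In $\ZZ^2$, Kesten \cite{K1,K2} proved that the aggregate of $n$ particles has radius $O(n^{2/3})$. His proof bounds the harmonic measure of a single site and then counts paths. Benjamini and Yadin \cite{BY} extended the method to many other graphs, and Losev and Smirnov \cite{LS} gave a different proof. Recently Dembo and Junge \cite{DJ} showed that the boundary of the aggregate grows linearly. To our knowledge, Kesten's radius bound in the plane has not been improved.

The half plane model is due to Procaccia and Zhang \cite{PZ}. They proved that the radius is $o(t^{2+\epsilon})$ and has finite moments in continuous time, and that the height is $o(n^{2/3+\epsilon})$ in discrete time. While constructing the stationary version of the model, Procaccia, Ye and Zhang \cite{PYZ} showed by counting paths that the radius at time $1$ has a superexponential tail. These are the closest results we know, and all of them are upper bounds.

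Here we remove the $\epsilon$ from both growth bounds, and we prove tail estimates in which the upper and lower bounds match. We have not found matching lower bounds of this kind in the literature, either for this model or for DLA in $\ZZ^2$.

We use the notation of \cite{PZ}, and cite its theorems by their numbers in the arXiv version. Let $\HH=\{x=(x_1,x_2)\in\ZZ^2:x_2\ge0\}$. Distances are measured in the norm $\|x\|=|x_1|+|x_2|$. For $k\ge0$ put
$$
L_k=\ZZ\times\{k\},\qquad y_k=(0,k),\qquad V_k=\{y_0,\dots,y_k\}.
$$
A \emph{cluster} is a finite connected set $B\subset\HH$ with $B\cap L_0=\{0\}$. Its radius and its height are
$$
\|B\|=\max_{x\in B}\|x\|,\qquad h(B)=\max_{x\in B}x_2 .
$$
Let $S$ be simple random walk on $\ZZ^2$, with law $P_z$ when $S_0=z$. Let $\bar\tau_K=\min\{j\ge0:S_j\in K\}$, and write $\sigma_B=\bar\tau_{B\cup L_0}$. The stationary harmonic measure of a directed edge $x\to y$ with $x\in B$ is
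\begin{equation}\label{def}
H_B(x\to y)=\lim_{N\to\infty}\sum_{z\in L_N}P_z\big(S_{\sigma_B}=x,\ S_{\sigma_B-1}=y\big).
\end{equation}
We write $H_B$ for its sum over all such edges.

\begin{remark}
The letters $c$ and $C$ denote absolute positive constants, which may change between occurrences. The numbers $k,\ell,n,r$ are integers.
\end{remark}

We need two results on this measure. Theorem 3 of \cite{PZ} gives $c\,h(B)/\log h(B)\le H_B\le C|B|$ for a cluster of height at least $2$. The first result identifies the true order.

\begin{theorem}\label{thm:total}
Every cluster $B$ satisfies
$$
c(\|B\|+1)\le H_B\le 8\|B\|+4 .
$$
\end{theorem}

By Theorem 2 of \cite{PZ}, the tip of $V_k$ has measure at least $c\sqrt k$. The second result says that this remains true when arbitrary side branches are added inside a narrow cone. For $\theta>0$ let
$$
K_k=K_k(\theta)=\{z\in\HH:\ |z_1|\le\theta(k-z_2)\}.
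$$

\begin{theorem}\label{thm:cone}
There is $\theta_0\in(0,1/10)$ with the following property. Let $r\ge2$, $\theta=\theta_0/\log r$ and $0\le k\le r$. Then every cluster $B$ with $V_k\subset B\subset K_k$ satisfies
$$
H_B(y_k\to y_{k+1})\ge c\sqrt{k+1}.
$$
\end{theorem}

We turn to the aggregate. The continuous time DLA $(A_t)_{t\ge0}$ starts from $A_0=\{0\}$. Each edge $x\to y$ with $x\in A_t$ and $y\notin A_t$ is \emph{used} at rate $H_{A_t}(x\to y)$. When this happens, $y$ joins the aggregate and $x$ becomes its parent. The process does not explode \cite[Theorem 5]{PZ}. The discrete time DLA $(\hat A_n)_{n\ge0}$ is its jump chain. Our main results are the next two theorems.

\begin{theorem}\label{thm:cont}
For all $t>0$ and $r\ge2$,
$$
\left(c\min\Big\{\frac{t}{\sqrt r},\frac1{\sqrt{\log r}}\Big\}\right)^{r}
\le P\big(h(A_t)\ge r\big)\le P\big(\|A_t\|\ge r\big)\le\left(\frac{Ct}{\sqrt r}\right)^{r}.
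$$
\end{theorem}

\begin{theorem}\label{thm:disc}
For all $n\ge r\ge2$,
$$
\left(c\min\Big\{\frac{n}{r^{3/2}},\frac1{\sqrt{\log r}}\Big\}\right)^{r}
\le P\big(h(\hat A_n)\ge r\big)\le P\big(\|\hat A_n\|\ge r\big)\le\left(\frac{Cn}{r^{3/2}}\right)^{r}.
$$
\end{theorem}

The upper bounds strengthen Theorems 5, 6 and 7 of \cite{PZ}. In discrete time they control the whole radius, whereas Theorem 7 of \cite{PZ} controls the height.

\begin{corollary}\label{cor:as}
Almost surely,
$$
\limsup_{t\to\infty}t^{-2}\|A_t\|\le C
\qquad\text{and}\qquad
\limsup_{n\to\infty}n^{-2/3}\|\hat A_n\|\le C.
$$
Moreover, $E[\|A_t\|^m]\le\big(C(t^2+m)\big)^m$ for all $t\ge0$ and $m\ge1$.
\end{corollary}

Together with the lower bounds, they show that $2$ and $2/3$ are the exact thresholds of the large deviation regime.

\begin{corollary}\label{cor:ld}
For $a>0$ and $0<b\le1$,
$$
\lim_{t\to\infty}\frac{-\log P(\|A_t\|\ge t^a)}{t^a\log t}=\Big(\frac a2-1\Big)_+,
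\qquad
\lim_{n\to\infty}\frac{-\log P(\|\hat A_n\|\ge n^b)}{n^b\log n}=\Big(\frac{3b}2-1\Big)_+ .
$$
The same limits hold with the height in place of the radius.
\end{corollary}

\begin{remark}
We do not lower the exponents $2$ and $2/3$, and we do not claim that they describe the typical radius. Also, the two sides of Theorem \ref{thm:cont} are only shown to match for $t\le\sqrt{r/\log r}$. At $r$ of order $t^2$, our lower bound is $\exp(-Cr\log\log r)$.
\end{remark}

Counting sites shows that the radius is at least $c\sqrt n$. It says less about the height, because the aggregate could spread along $L_0$: combined with Corollary \ref{cor:as}, it gives only $h(\hat A_n)\ge cn^{1/3}$. Our last result improves this.

\begin{theorem}\label{thm:height}
Almost surely,
$$
\liminf_{t\to\infty}\frac{h(A_t)}{t}\ge1,\qquad
\limsup_{t\to\infty}\frac{\|A_t\|}{t\sqrt{h(A_t)}}\le C,\qquad
\liminf_{n\to\infty}\frac{h(\hat A_n)}{n^{2/5}}\ge c .
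$$
\end{theorem}

The upper bounds use Kesten's path counting, as do \cite{BY,PYZ}. The new input in discrete time is Theorem \ref{thm:total}. Most of the work goes into the lower bounds. There we force one line of descent, an idea borrowed from spine constructions for branching processes \cite{LPP}. The picture of an arm as a cone formed by its side branches is familiar in the physics literature; see \cite{BBRT}.

The paper is organized as follows. Section \ref{sec:basic} expresses the measure through a harmonic function and proves Theorem \ref{thm:total}. Section \ref{sec:segment} estimates the measure near a vertical segment and proves Theorem \ref{thm:cone}. The upper bounds in Theorems \ref{thm:cont} and \ref{thm:disc} are proved in Section \ref{sec:upper}, and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:as} contains the proofs of the corollaries and of Theorem \ref{thm:height}.

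\section{Basic estimates on the stationary harmonic measure}\label{sec:basic}

\subsection{The associated harmonic function}

For a cluster $B$ and $z\in\HH$, define
$$
u_B(z)=z_2-E_z\big[(S_{\sigma_B})_2\big].
$$
This function vanishes on $B\cup L_0$ and is harmonic at the other sites of $\HH$.

\begin{lemma}\label{lem:u}
Let $B\subset B'$ be clusters.
\begin{enumerate}[(i)]
\item $\max\{0,z_2-h(B)\}\le u_B(z)\le z_2$.
\item $H_B(x\to y)=u_B(y)$, and the sum in \eqref{def} has this value for every $N>h(B)$.
\item $u_B(z)-u_{B'}(z)=E_z[u_B(S_{\sigma_{B'}})]\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N>h(B)$ and $z_2\le N$. The expected increment of $\min\{(S_j)_2,N\}$ is $-1/4$ when $S_j\in L_N$, and $0$ otherwise. Optional stopping gives
\begin{equation}\label{visits}
u_B(z)=\tfrac14E_z\big[\#\{j<\sigma_B:S_j\in L_N\}\big].
\end{equation}
Hence $u_B\ge0$. The rest of (i) holds because $0\le(S_{\sigma_B})_2\le h(B)$.

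The sum in \eqref{def} equals $\frac14\sum_{z\in L_N}\sum_{j\ge0}P_z(S_j=y,\ j<\sigma_B)$. By time reversal this is the right side of \eqref{visits} with starting point $y$, which proves (ii). Part (iii) is the strong Markov property at $\sigma_{B'}\le\sigma_B$.
\end{proof}

We quote two results. The first is the discrete Beurling estimate \cite{K1}, \cite[Theorem 1]{LL}. Let $\xi_R=\min\{j:\|S_j-S_0\|\ge R\}$. For every infinite connected $K\subset\ZZ^2$, every $z\in\ZZ^2$ and every integer $R\ge1$,
\begin{equation}\label{beurling}
P_z(\xi_R<\bar\tau_K)\le C\sqrt{\dist(z,K)/R}.
\end{equation}
The second is Theorem 2 of \cite{PZ}. By Lemma \ref{lem:u}(ii), it states that
\begin{equation}\label{PZtip}
\sum_{w:\,\|w-y_k\|=1}u_{V_k}(w)\ge c\sqrt k\qquad\text{for all }k\ge1 .
\end{equation}

Apply \eqref{beurling} with $K=B\cup L_0$. Optional stopping at $\xi_R\wedge\sigma_B$ gives
\begin{equation}\label{local}
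u_B(z)\le C\sqrt{\dist(z,B)/R}\ \max\{u_B(w):w\in\HH,\ \|w-z\|\le R\}.
\end{equation}
Taking $R=z_2$ and using Lemma \ref{lem:u}(i), we get
\begin{equation}\label{global}
u_B(z)\le C\sqrt{z_2\dist(z,B)}\qquad\text{for all }z\in\HH .
\end{equation}
In particular there is an absolute constant $M\ge1$ such that
\begin{equation}\label{edge}
H_B(x\to y)\le M\sqrt{x_2+1}.
\end{equation}
This recovers Theorem 1 of \cite{PZ} for clusters.

\subsection{Proof of Theorem \ref{thm:total}}

Let $f(z)$ be the probability that the walk from $z$ visits $B$ no later than it visits $L_0$. Put $F(m)=\sum_{z\in L_m}f(z)$, and fix $N>h(B)$. By Lemma \ref{lem:u}(ii), $H_B=F(N)$. By translation invariance,
\begin{equation}\label{stoch}
\sum_{z\in L_N}P_z\big(S_{\bar\tau_{L_m}}=w\big)=1\qquad\text{for }0\le m\le N\text{ and }w\in L_m .
\end{equation}

For the upper bound let $I=\{w\in L_0:\|w\|\le\|B\|\}$. Take $x\in B\setminus\{0\}$ and consider the square with center $x$ and side $2x_2$. By symmetry, the walk from $x$ first meets its boundary on the bottom side with probability $1/4$. That side lies in $I$. Therefore $P_x(S_{\bar\tau_{L_0}}\in I)\ge1/4$ for all $x\in B$, and the strong Markov property gives $f(z)\le4P_z(S_{\bar\tau_{L_0}}\in I)$. Summing over $L_N$ and using \eqref{stoch}, we obtain $H_B\le4|I|=8\|B\|+4$.

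For the lower bound, note that $f(z)\ge E_z[f(S_{\bar\tau_{L_m}})]$ for $z\in L_N$ and $0\le m\le N$. So \eqref{stoch} gives $H_B\ge F(m)$. In particular $H_B\ge F(0)=1$, and we may assume that $R=\max_{x\in B}\max\{|x_1|,x_2\}$ is large. We may also take $N\ge R$. Let $m=\lfloor R/2\rfloor$ and
$$
D=\{w\in\HH:|w_1|<R,\ w_2<R\}.
$$
Fix $z\in L_m$ with $|z_1|\le m$. Let $E^+$ be the set of trajectories from $z$, stopped on $L_0$, that stay in $D$ and end to the right of $0$. Define $E^-$ in the same way with endpoint to the left of $0$. By the invariance principle, $P_z(E^\pm)\ge c$ uniformly in $z$ and in large $R$.

A trajectory in $E^+$ and a trajectory in $E^-$ together contain an arch in $D$ that separates $0$ from $\HH\setminus D$. The set $B$ connects $0$ to $\HH\setminus D$, so it meets this arch. Hence either every trajectory in $E^+$ meets $B$, or every trajectory in $E^-$ does. In both cases $f(z)\ge c$. Summing over $z$ gives $H_B\ge F(m)\ge cR\ge c\|B\|/2$. \qed

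\section{Harmonic measure near a vertical segment}\label{sec:segment}

\subsection{Screening of the side branches}

Sites beside $V_k$ and far below its tip are shielded by the segment. The next lemma measures this effect.

\begin{lemma}\label{lem:side}
Let $r\ge1$ and $0\le k\le r$.
\begin{enumerate}[(i)]
\item If $z\in\HH$ and $\rho=k-z_2\ge1$, then $u_{V_k}(z)\le C|z_1|\sqrt{k/\rho}$.
\item Let $B\supset V_k$ be a cluster and let $\ell\ge1$. If $x\in B$, $|x_1|\le\ell$ and $\rho=k-x_2\ge0$, then every edge out of $x$ satisfies
$$
H_B(x\to y)\le C\sqrt{\frac{r\ell}{\max\{\rho,\ell\}}}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry we may assume $z_1>0$, and we may assume $z_2>0$. If $z_1\ge\rho$, then \eqref{global} gives $u_{V_k}(z)\le C\sqrt{kz_1}\le Cz_1\sqrt{k/\rho}$.

If $z_1<\rho$, consider
$$
D=\{w:\ 0<w_1<\rho,\ |w_2-z_2|<\rho,\ w_2>0\},\qquad g(w)=w_1(2\rho-w_1)+(w_2-z_2)^2 .
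$$
Both $g$ and $u_{V_k}$ are harmonic in $D$, and $g\ge0$ on the outer boundary of $D$. At a boundary site in $V_k\cup L_0$ we have $u_{V_k}=0$. Any other boundary site $w$ has $w_1=\rho$ or $|w_2-z_2|=\rho$, so $g(w)\ge\rho^2$. It also has $w_2\le k$ and $\dist(w,V_k)\le\rho$, so $u_{V_k}(w)\le C\sqrt{k\rho}$ by \eqref{global}. The maximum principle gives
$$
u_{V_k}(z)\le C\sqrt{k\rho}\,\rho^{-2}g(z)\le 2Cz_1\sqrt{k/\rho}.
$$

(ii) If $\rho\le4\ell$, the claim follows from \eqref{edge}. Suppose $\rho>4\ell$. Every $w\in\HH$ with $\|w-y\|\le\ell$ has $|w_1|\le3\ell$ and $k-w_2\ge\rho/2$. For such $w$, part (i) and Lemma \ref{lem:u}(iii) give $u_B(w)\le u_{V_k}(w)\le C\ell\sqrt{r/\rho}$. Now \eqref{local} with $z=y$ and $R=\ell$ gives $u_B(y)\le C\sqrt{r\ell/\rho}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}

Since $u_{V_k}$ is harmonic at $y_{k+1}$ and $u_{V_k}\ge u_{V_{k+1}}$, the bound \eqref{PZtip} for $V_{k+1}$ yields
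\begin{equation}\label{tip}
u_{V_k}(y_{k+1})\ge c_1\sqrt{k+1}
\end{equation}
for an absolute constant $c_1>0$. If $k=0$, then $B=V_0$ and we are done. Otherwise, Lemma \ref{lem:u}(iii) gives
$$
u_{V_k}(y_{k+1})-u_B(y_{k+1})=E_{y_{k+1}}\big[u_{V_k}(S_{\sigma_B})\big].
$$
Only the sites $w\in B\setminus V_k$ contribute to the right side. Such a site has depth $\rho=k-w_2\in[1,k]$ and satisfies $|w_1|\le\theta\rho$. So $u_{V_k}(w)\le C\theta\sqrt{k\rho}$ by Lemma \ref{lem:side}(i).

If the walk is stopped at a site of depth in $[2^i,2^{i+1})$, then $\xi_{2^i}<\sigma_B$. By \eqref{beurling} this has probability at most $C2^{-i/2}$. Therefore
$$
u_{V_k}(y_{k+1})-u_B(y_{k+1})\le\sum_{0\le i\le\log_2k}C2^{-i/2}\,\theta\sqrt{k\,2^{i+1}}\le C\theta\sqrt k\log r=C\theta_0\sqrt k .
$$
Choose $\theta_0<1/10$ with $C\theta_0\le c_1/2$. The theorem follows from \eqref{tip}. \qed

\section{Upper bounds on the tails}\label{sec:upper}

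\subsection{Counting paths}

The next lemma applies to any pure jump growth process in which each new site is attached, once, by an edge from an occupied site. The rate of an edge is taken to be zero unless its initial site is occupied and its final site is vacant. Following parents back from an occupied site gives its \emph{ancestral line}, which is a path of used edges starting at $0$.

\begin{lemma}\label{lem:path}
Let $x^0,\dots,x^\ell$ be a self-avoiding path. Suppose that the edge $x^{i-1}\to x^i$ has rate at most $b_i\varphi(s)$ at time $s$, where the numbers $b_i$ and the function $\varphi$ are deterministic. Then the probability that all $\ell$ edges are used by time $t$ is at most
$$
\frac{b_1\cdots b_\ell}{\ell!}\left(\int_0^t\varphi(s)\,ds\right)^\ell .
$$
\end{lemma}

\begin{proof}
Let $p_i(t)$ be the probability that the first $i$ edges are used by time $t$, with $p_0=1$. If two consecutive edges are both used, the first is used earlier, since it is the edge that occupies their common site. So the event defining $p_i(t)$ says that the $i$th edge is used at some time $s\le t$ at which the previous ones have already been used. The compensation formula gives
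$$
p_i(t)\le b_i\int_0^t\varphi(s)p_{i-1}(s)\,ds ,
$$
and the lemma follows by induction.
\end{proof}

\subsection{Upper bound in Theorem \ref{thm:cont}}

If $\|A_t\|\ge r$, then some path $0=x^0,\dots,x^r$ has all its edges used by time $t$. The site $x^{i-1}$ has height at most $i-1$. By \eqref{edge}, Lemma \ref{lem:path} applies with $b_i=M\sqrt i$ and $\varphi=1$. There are at most $4^r$ paths, and $r!\ge(r/e)^r$. Hence
$$
P(\|A_t\|\ge r)\le\frac{(4Mt)^r}{\sqrt{r!}}\le\left(\frac{4\sqrt e\,Mt}{\sqrt r}\right)^r .
$$
\qed

\begin{remark}
Only \eqref{edge} was used. So the same bound holds for the interface process of \cite{PZ} started from $\{0\}$, whose edge rates are $\sqrt{x_2}\vee1$. For that process the order $t^2$ is attained. Indeed, the time it needs to reach $y_r$ is at most a sum of independent exponential variables with means $(\sqrt k\vee1)^{-1}$, $0\le k<r$, and this sum is almost surely $(2+o(1))\sqrt r$.
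\end{remark}

\subsection{Upper bound in Theorem \ref{thm:disc}}

By \eqref{edge} and Theorem \ref{thm:total}, the probability that the chain in state $B$ next uses a given edge is
\begin{equation}\label{step}
\frac{H_B(x\to y)}{H_B}\le\frac{C}{\sqrt{\|B\|+1}}.
\end{equation}
This bound is weak while the cluster is small, so we treat the dyadic scales separately. Let
$$
J=\lceil\log_2r\rceil,\qquad R_j=\lceil r2^{j-J}\rceil\quad(0\le j\le J),\qquad\Delta_j=R_j-R_{j-1}\quad(1\le j\le J).
$$
Then $R_0=1$ and $R_J=r$. For $j\ge1$ we have $R_j\ge2$ and $R_{j-1}=\lceil R_j/2\rceil$, so $\Delta_j\ge R_j/4$. Let $\nu_j$ be the first step at which the radius equals $R_j$.

Suppose $\nu_j\le n$. Consider the last $\Delta_j$ edges in the ancestral line of the site added at step $\nu_j$. Each of them ends at a site of norm greater than $R_{j-1}$. So they are used, in order, at steps in $(\nu_{j-1},n]$. There are at most $(2R_j+1)4^{\Delta_j}\le C^{\Delta_j}$ choices for these edges, and at most $\binom n{\Delta_j}\le(en/\Delta_j)^{\Delta_j}$ choices for the steps. By \eqref{step}, the conditional probability of $\{\nu_j\le n\}$ given the history up to $\nu_{j-1}$ is at most
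$$
\left(\frac{Cn}{\Delta_j\sqrt{R_{j-1}}}\right)^{\Delta_j}\le\left(\frac{Cn}{r^{3/2}}\,2^{3(J-j)/2}\right)^{\Delta_j}.
$$
Now $\sum_j\Delta_j=r-1$ and $\sum_j(J-j)\Delta_j=\sum_{i=1}^{J-1}(R_i-1)\le r$. Multiplying over $j$ gives
$$
P(\|\hat A_n\|\ge r)\le2^{3r/2}\left(\frac{Cn}{r^{3/2}}\right)^{r-1}.
$$
Since $n\ge r$, we have $r^{3/2}/n\le\sqrt r\le2^r$. The claimed bound follows after increasing $C$. \qed

\section{Lower bounds on the tails}\label{sec:lower}

The simplest way to reach height $r$ is to let the vertical segment grow and to forbid every other attachment. By Theorem \ref{thm:total}, forbidding them for a time $t$ costs a factor $e^{-crt}$. When $t$ is a power of $r$, this is far too small. We must therefore let the side branches grow, and show that they do not screen the tip. Both lower bounds will follow from the next statement.

\begin{proposition}\label{prop:lower}
There are $\kappa\in(0,1]$ and $c>0$ such that the following holds for $r\ge2$ and $0<t\le\kappa\sqrt{r/\log r}$. With probability at least $(ct/\sqrt r)^r$, the site $y_r$ is added by time $t$, and at most $r+48rt$ sites have been added at that moment.
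\end{proposition}

The proof has four steps.
\begin{enumerate}[(i)]
\item We add $y_1,\dots,y_r$ at prescribed, almost equally spaced times. While the tip is $y_k$, we block only those edges that leave the cone $K_k$.
\item By Theorem \ref{thm:cone}, the true rate of the $k$th prescribed jump is at least $c\sqrt k$.
\item By Lemma \ref{lem:side}, the side branches are too slow to keep up with the cone. They rarely reach its boundary, so the blocked edges have a small total rate.
\item Blocking therefore costs only a factor $e^{-Cr}$, and we conclude by integrating over the prescribed times.
\end{enumerate}

\subsection{Construction of the forced process}

Let $\theta=\theta_0/\log r$ be as in Theorem \ref{thm:cone}, and note that $\theta<1/4$. Assume that
\begin{equation}\label{trange}
0<t\le\eta\sqrt{r\theta},
\end{equation}
where the absolute constant $\eta\in(0,1]$ will be chosen in Lemma \ref{lem:occupied}. Put $\delta=t/r$. Fix
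$$
\mathbf s=(s_1,\dots,s_r)\in\Sigma=\prod_{k=1}^r\big((k-1)\delta,k\delta\big),
$$
and let $s_0=0$. For $0\le k<r$, we call $[s_k,s_{k+1})$ \emph{stage $k$}. Each stage has length at most $2\delta$.

Under the law $Q_{\mathbf s}$, the process $(A_s)_{s\le s_r}$ starts from $\{0\}$ and evolves by two rules.
\begin{itemize}
\item At time $s_k$, the site $y_k$ is attached to $y_{k-1}$. We call this edge \emph{forced}.
\item During stage $k$, an edge $x\to y$ with $x\in A_s$ and $y\in K_k\setminus A_s$ is used at rate $H_{A_s}(x\to y)$. The edges with $x\in A_s$ and $y\notin K_k$ are \emph{blocked}, and are not used.
\end{itemize}
The cones increase with $k$, and $y_{k+1}\notin K_k$. So the process is well defined, and
\begin{equation}\label{sandwich}
V_k\subset A_s\subset K_k\qquad\text{during stage }k .
\end{equation}
Let $\beta(s)$ be the sum of $H_{A_s}(x\to y)$ over the edges that are blocked at time $s$. During stage $k$, this sum includes the edge $y_k\to y_{k+1}$.

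For the true DLA, let $T_k$ be the time at which $y_k$ is added, with $T_0=0$. Let $G$ be the event that $(T_1,\dots,T_r)\in\Sigma$ and that, for each $0\le k<r$, the parent of $y_{k+1}$ is $y_k$ and all sites added during $(T_k,T_{k+1})$ lie in $K_k$.

\begin{lemma}\label{lem:change}
For every nonnegative measurable function $\Psi$ of the trajectory up to the addition of $y_r$,
$$
E[\Psi;G]=\int_\Sigma E_{Q_{\mathbf s}}\left[\Psi\,\prod_{k=1}^rH_{A_{s_k-}}(y_{k-1}\to y_k)\,\exp\Big(-\int_0^{s_r}\beta(s)\,ds\Big)\right]d\mathbf s .
$$
\end{lemma}

\begin{proof}
Fix the sequence of used edges of a trajectory in $G$. Under $P$, the joint density of its jump times is the product of the rates of all its jumps, multiplied by $\exp(-\int_0^{s_r}H_{A_s}ds)$. Under $Q_{\mathbf s}$, the joint density of the unforced jump times is the product of the rates of the unforced jumps, multiplied by $\exp(-\int_0^{s_r}(H_{A_s}-\beta(s))\,ds)$. The ratio of the two is the weight in the statement. Integrate over the times and sum over the sequences of edges.
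\end{proof}

\subsection{The rate of the blocked edges}

We first show that a side branch is unlikely to reach the boundary of the cone.

\begin{lemma}\label{lem:occupied}
The constant $\eta$ in \eqref{trange} can be chosen so that the following holds. Let $s$ belong to stage $k$. Let $x\in K_k$ have depth $\rho=k-x_2$, and suppose that $|x_1|=\lfloor\theta\rho\rfloor=\ell\ge1$. Then
$$
Q_{\mathbf s}(x\in A_s)\le2^{-\ell}.
$$
\end{lemma}

\begin{proof}
If $x\in A_s$, its ancestral line has at least $\ell$ edges. Let $x^0,\dots,x^\ell=x$ be the path formed by the last $\ell$ of them. There are at most $4^\ell$ possibilities for this path; fix one. For $i\ge1$ we have $|x^i_1|\ge i$, so none of its edges is forced. Every site $v$ of the path satisfies $|v_1|\le2\ell$ and $|v_2-x_2|\le\ell$.

We bound the rate of an edge out of such a site $v$ during a stage $j\le k$. Put $m=j-x_2+\ell$. If $m<0$, then $v_2>j$. In that case $v$ is vacant by \eqref{sandwich}, and the rate is zero. If $m\ge0$ and $v$ is occupied, then $j-v_2\ge0$ and $j-v_2\ge m-2\ell$. Hence
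$$
\max\{j-v_2,\,2\ell\}\ge\tfrac13\big((j-v_2)+4\ell\big)\ge\tfrac13(m+1).
$$
By \eqref{sandwich} and Lemma \ref{lem:side}(ii), applied with $2\ell$ in place of $\ell$, the rate is at most $C\sqrt{r\ell/(m+1)}$.

Let $\varphi$ be the function equal to this bound during stage $j$ when $m\ge0$, and to zero when $m<0$. It is deterministic, and it is the same for all edges of the path. For $j\le k$ we have $m\le\rho+\ell$. Also $\rho<(\ell+1)/\theta$, so $\rho+\ell+1\le4\ell/\theta$. Using \eqref{trange}, we get
$$
\int_0^s\varphi\le2\delta\sum_{m=0}^{\rho+\ell}C\sqrt{\frac{r\ell}{m+1}}
\le C\delta\ell\sqrt{r/\theta}=\frac{C\ell\,t}{\sqrt{r\theta}}\le C_2\eta\ell ,
$$
where $C_2$ does not depend on $\eta$. Lemma \ref{lem:path} with $b_i=1$ now gives
$$
Q_{\mathbf s}(x\in A_s)\le4^\ell\,\frac{(C_2\eta\ell)^\ell}{\ell!}\le(4eC_2\eta)^\ell .
$$
Take $\eta=\min\{1,1/(8eC_2)\}$.
\end{proof}

\begin{lemma}\label{lem:blocked}
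There is an absolute constant $C_3$ such that, for every $\mathbf s\in\Sigma$,
$$
E_{Q_{\mathbf s}}\int_0^{s_r}\beta(s)\,ds\le C_3r .
$$
\end{lemma}

\begin{proof}
Let $s$ belong to stage $k$, let $x\in K_k$, and put $\rho=k-x_2$. If $|x_1|\le\theta\rho-1$, then all neighbors of $x$ in $\HH$ lie in $K_k$. So a blocked edge can start at $x$ only if $|x_1|=\lfloor\theta\rho\rfloor$. There are at most two such sites at each depth $\rho$. We bound their edge rates by Lemma \ref{lem:side}(ii).

If $\rho<1/\theta$, then $x$ is on the vertical axis, and its edges have rate at most $C\sqrt{r/(\rho+1)}$. The total contribution of these depths to $\beta(s)$ is at most $C\sqrt{r/\theta}$.

Each value $\ell=\lfloor\theta\rho\rfloor\ge1$ occurs for at most $2/\theta$ depths. At these depths the edge rates are at most $C\sqrt{r\ell/\rho}\le C\sqrt{r\theta}$. By Lemma \ref{lem:occupied}, the site $x$ is occupied with probability at most $2^{-\ell}$. Therefore
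$$
E_{Q_{\mathbf s}}\beta(s)\le C\sqrt{r/\theta}+\sum_{\ell\ge1}\frac C\theta\sqrt{r\theta}\;2^{-\ell}\le C\sqrt{r/\theta}.
$$
Finally, $s_r\le t\le\sqrt{r\theta}$ by \eqref{trange}. Integrating over $s$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Put $\kappa=\eta\sqrt{\theta_0}$, so that the assumption on $t$ is \eqref{trange}. Every site of $K_k$ has norm at most $k$. By \eqref{sandwich} and Theorem \ref{thm:total}, unforced jumps occur at total rate at most $12r$. Their expected number under $Q_{\mathbf s}$ is thus at most $12rt$.

By Markov's inequality and Lemma \ref{lem:blocked}, the following two events hold together with $Q_{\mathbf s}$-probability at least $1/2$:
\begin{itemize}
\item there are at most $48rt$ unforced jumps;
\item $\int_0^{s_r}\beta(s)\,ds\le4C_3r$.
\end{itemize}
By \eqref{sandwich} and Theorem \ref{thm:cone}, we always have
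$$
\prod_{k=1}^rH_{A_{s_k-}}(y_{k-1}\to y_k)\ge c^r\sqrt{r!}.
$$
Apply Lemma \ref{lem:change}, with $\Psi$ the indicator that at most $r+48rt$ sites are added up to and including $y_r$. The set $\Sigma$ has volume $(t/r)^r$, so
$$
E[\Psi;G]\ge\frac12\Big(\frac tr\Big)^rc^r\sqrt{r!}\;e^{-4C_3r}\ge\left(\frac{c'\,t}{\sqrt r}\right)^r
$$
for an absolute constant $c'>0$. On $G$ we have $T_r\le t$, which completes the proof. \qed

\subsection{Lower bounds in Theorems \ref{thm:cont} and \ref{thm:disc}}

For Theorem \ref{thm:cont}, apply Proposition \ref{prop:lower} at the time $\kappa\min\{t,\sqrt{r/\log r}\}\le t$, and recall that the height does not decrease.

For Theorem \ref{thm:disc}, suppose first that $n\ge2r$. Apply Proposition \ref{prop:lower} with
$$
t=\kappa\min\Big\{\frac n{96r},\sqrt{\frac r{\log r}}\Big\}.
$$
Then $r+48rt\le n$. So $y_r\in\hat A_n$ with probability at least $(ct/\sqrt r)^r$, which is the required bound.

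Suppose now that $r\le n<2r$. By \eqref{tip} and Theorem \ref{thm:total}, the chain moves from $V_k$ to $V_{k+1}$ with probability at least $c/\sqrt{k+1}$. Hence
$$
P(h(\hat A_n)\ge r)\ge P(\hat A_r=V_r)\ge\left(\frac c{\sqrt r}\right)^r\ge\left(\frac{cn}{2r^{3/2}}\right)^r .
$$
This completes the proofs of both theorems. \qed

\section{Growth estimates}\label{sec:as}

\subsection{Proof of Corollaries \ref{cor:as} and \ref{cor:ld}}

Let $C\ge1$ be a constant for which the upper bounds in Theorems \ref{thm:cont} and \ref{thm:disc} hold. For $r\ge2$ they give
$$
P(\|A_t\|\ge r)\le2^{-r}\ \text{ if }r\ge4C^2t^2,
\qquad
P(\|\hat A_n\|\ge r)\le2^{-r}\ \text{ if }r\ge(2Cn)^{2/3}.
$$
(The second probability is zero when $r>n$.) The almost sure statements follow from the Borel--Cantelli lemma along integer times, since the radius does not decrease. The first estimate also shows that $\|A_t\|$ is stochastically dominated by $4C^2t^2+3+Y$, where $P(Y\ge j)=2^{-j}$ for $j\ge0$. The $L^m$ norm of $Y$ is at most a constant times $m$. This proves the moment bound, and with it Corollary \ref{cor:as}.

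For Corollary \ref{cor:ld}, take $r=\lceil t^a\rceil$ in Theorem \ref{thm:cont}. If $a>2$, the minimum equals $t/\sqrt r$ for large $t$. Both tail probabilities then have logarithm $-r\big((a/2-1)\log t+O(1)\big)$. If $a\le2$, both logarithms lie between $-Cr\log\log r$ and $0$ for large $t$. The discrete time statement follows in the same way from Theorem \ref{thm:disc} with $r=\lceil n^b\rceil$. \qed

\subsection{Proof of Theorem \ref{thm:height}}

By Lemma \ref{lem:u}(i) and (ii), the upward edge from a highest site of $A_t$ has rate at least $1$. So $h(A_t)$ dominates a Poisson process of rate $1$, which proves the first statement.

For integers $m,k\ge1$, let $\ell(m,k)=\lceil8eMm\sqrt{k+1}\,\rceil$. Let $E_{m,k}$ be the event that some path from $0$ with $\ell=\ell(m,k)$ edges, contained in $\{x_2\le k\}$, has all its edges used by time $m$. By \eqref{edge} and Lemma \ref{lem:path},
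$$
P(E_{m,k})\le\frac{(4Mm\sqrt{k+1})^\ell}{\ell!}\le2^{-\ell(m,k)}.
$$
This is summable over all pairs $(m,k)$. So almost surely no $E_{m,k}$ with $m$ large occurs. For large $t$, take $m=\lceil t\rceil$ and $k=h(A_t)$. Every ancestral line in $A_t$ lies in $\{x_2\le k\}$, and therefore has fewer than $\ell(m,k)$ edges. Hence $\|A_t\|\le Ct\sqrt{h(A_t)}$, which is the second statement.

The first two statements give $\|A_t\|\le Ch(A_t)^{3/2}$ for all large $t$. Consequently
$$
|A_t|\le(2\|A_t\|+1)(h(A_t)+1)\le Ch(A_t)^{5/2}.
$$
The time of the $n$th jump is finite and tends to infinity with $n$. Evaluating the last bound at that time gives $n\le Ch(\hat A_n)^{5/2}$ for all large $n$. \qed

\begin{thebibliography}{99}

\bibitem{BBRT} R. C. Ball, R. M. Brady, G. Rossi and B. R. Thompson. Anisotropy and cluster growth by diffusion-limited aggregation. \emph{Phys. Rev. Lett.} 55 (1985), 1406--1409.

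\bibitem{BY} I. Benjamini and A. Yadin. Upper bounds on the growth rate of diffusion limited aggregation. arXiv:1705.06095.

\bibitem{DJ} A. Dembo and M. Junge. Diffusion-limited aggregation: boundary, vacancies and shape exclusion. arXiv:2610.37625.

\bibitem{K1} H. Kesten. Hitting probabilities of random walks on $\ZZ^d$. \emph{Stochastic Process. Appl.} 25 (1987), 165--184.

\bibitem{K2} H. Kesten. How long are the arms in DLA? \emph{J. Phys. A} 20 (1987), L29--L33.

\bibitem{LL} G. F. Lawler and V. Limic. The Beurling estimate for a class of random walks. \emph{Electron. J. Probab.} 9 (2004), 846--861.

\bibitem{LS} I. Losev and S. Smirnov. How long are the arms in DBM? arXiv:2307.14931.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{PYZ} E. B. Procaccia, J. Ye and Y. Zhang. Stationary DLA is well defined. arXiv:1907.00381.

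\bibitem{PZ} E. B. Procaccia and Y. Zhang. Stationary harmonic measure and DLA in the upper half plane. \emph{J. Stat. Phys.} 176 (2019). arXiv:1711.01011.

\bibitem{WS} T. A. Witten and L. M. Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. \emph{Phys. Rev. Lett.} 47 (1981), 1400--1403.

\end{thebibliography}

\end{document}
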